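# The Grothendieck group and the motive of a smooth finite-dimensional DG algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov asked for the rank of $K_0$ of a smooth finite-dimensional DG algebra $A$. Goodbody recently determined it, together with all additive invariants, for smooth DG quivers with relations. We answer the question for every $A$ over every field, and we characterise when the quotient map to the semisimple part is an isomorphism on motives. We then determine which separable semisimple parts, and in the split case which families of simple modules, occur among the finite-dimensional DG algebras quasi-isomorphic to $A$. In the split case the rank of $K_0$ is the least possible number of simples, unless $A$ is a phantom. Finally, we show that Goodbody's formula for $K_0$ of singular DG quivers is false in general, and we find exactly the sets of arrow degrees for which it holds.

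## 1. Introduction

Let $k$ be a field and $A$ a finite-dimensional DG $k$-algebra. Let $J$ be the radical of its underlying algebra and put $J_+=J+dJ$. Orlov's *semisimple part* $S(A)=A/J_+$ is derived Morita equivalent to a product of division algebras $D_1\times\dots\times D_n$. We use the following terms.

- We write $n(A)=n$. The modules $S_1,\dots,S_n$ corresponding to the factors, viewed in $D(A)$, are the *simples* of $A$. They are defined up to shift.
- $A$ is *split* if every $D_i=k$. This is automatic if $k$ is algebraically closed.
- A *model* of a DG algebra is a DG algebra joined to it by a zigzag of quasi-isomorphisms. The zigzag identifies their derived categories.
- $U$ is the universal additive invariant. Statements about the motive $U(A)$ therefore apply to algebraic $K$-theory, Hochschild homology, cyclic homology and so on.
- A *DG quiver* is a DG algebra $(kQ/I,d)$, where $Q$ is a finite graded quiver, $I$ is a homogeneous admissible ideal, and $d$ kills the vertex idempotents. Goodbody imposes the stronger condition that $d$ kills all idempotents.

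### Previous results

Orlov proved that $K_0(A)$ is free of finite rank when $A$ is smooth, and asked for the rank [Or20, Corollary 2.21, Problem 2.22]. In the split case, his embedding of $\operatorname{Perf}A$ into a category with a full exceptional collection also implies $U(A)\cong U(k)^r$ for some undetermined $r$. Connective algebras were treated by Raedschelders and Stevenson [RS]. Algebras for which $A\to S(A)=k^n$ has a section were studied in [Or23, §5].

Goodbody proved that the rank is at most $n(A)$, with equality when idempotents lift [Go, Corollary 4.6]. His main theorem [Go, Theorem 1.3] makes two assertions about his DG quivers:

- **(G1)** $K_0(A)\to K_0(S(A))=\mathbb Z^{n(A)}$ is an isomorphism.
- **(G2)** If $A$ is smooth, then $U(A)\cong U(S(A))\cong U(k)^{n(A)}$.

In the converse direction, Efimov's Wall finiteness obstruction [Ef, Theorem 6.2], combined with [Or20], gives some finite-dimensional model of any smooth proper $A$ whose diagonal class comes from $K_0(A^{op})\otimes K_0(A)$. This includes the *phantoms*, that is, the non-acyclic smooth proper algebras with $U(A)=0$.

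### New results

Put $\chi(X,Y)=\sum_m(-1)^m\dim_k\operatorname{Hom}(X,Y[m])$. For smooth finite-dimensional $A$, let $E(A)$ be the $n\times n$ matrix $(\chi(S_i,S_j))$, computed in $D(A)$. Let $k^s$ be a separable closure of $k$.

**Theorem A.** *Let $A$ be a smooth finite-dimensional DG algebra over any field, and let $r=\operatorname{rank}E(A)$.*

1. *The map $U(A)\to U(S(A))$ is a split monomorphism, and $K_0(A)\cong\mathbb Z^r$.*
2. *If $A$ is split, then $U(A)\cong U(k)^r$.*
3. *The map $U(A)\to U(S(A))$ is an isomorphism if and only if $\det E(A\otimes k^s)\ne0$. This holds whenever $H^0(A)\to H^0(S(A))$ is surjective.*

No hypothesis on idempotents or separability is needed. For a DG quiver the map on $H^0$ is surjective, so (G2) is a special case.

The number $n(A)$ is not a quasi-isomorphism invariant, and it can exceed $r$. For example, take the path algebra of $1\xrightarrow{\alpha}2$ with $|\alpha|=1$ and $d=[\alpha,-]$. It has $n=2$ and is quasi-isomorphic to $k$. Our main theorem describes exactly how much freedom there is.

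**Theorem B.** *Let $A$ be a smooth proper DG algebra that is not acyclic.*

1. *Let $\Lambda$ be a nonzero separable $k$-algebra. Then $A$ has a finite-dimensional model whose semisimple part is derived Morita equivalent to $\Lambda$ if and only if $U(A)$ is a direct summand of $U(\Lambda)$.*
2. *Suppose $U(A)\cong U(k)^r$. Nonzero objects $M_1,\dots,M_n\in\operatorname{Perf}A$ are the simples of a split finite-dimensional model of $A$ if and only if they generate $\operatorname{Perf}A$ under shifts and cones.*

*In both cases the model can be chosen so that its radical is a DG ideal.*

**Corollary C.** *Let $A$ be smooth, finite-dimensional, split and not acyclic, and let $r=\operatorname{rank}K_0(A)$. Then*
$$\{\,n(A') : A'\text{ a finite-dimensional model of }A\,\}=\{\,n\in\mathbb Z : n\ge\max(r,1)\,\}.$$
*If $r>0$, there is a model $A'$ for which the quotient map gives*
$$U(A')\xrightarrow{\ \sim\ }U(S(A'))\cong U(k)^{n(A')}.$$
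*If $r=0$, then $A$ is a phantom, and it has a model with a single simple.*

Thus (G1) and (G2) hold for a suitable model of every split smooth finite-dimensional DG algebra other than a phantom. For a phantom they hold for no model.

Without smoothness, (G1) is false. The next theorem gives the optimal correction in terms of arrow degrees.

**Theorem D.** *Let $k$ be any field and $\Sigma\subseteq\mathbb Z$. The map $K_0(A)\to K_0(S(A))$ is an isomorphism for all DG quivers with arrow degrees in $\Sigma$ if and only if $\Sigma\subseteq\mathbb Z_{\le0}$ or $\Sigma\subseteq\mathbb Z_{\ge1}$.*

*For every other $\Sigma$ there is such a DG quiver, with $d=0$, for which the additive group $(k,+)$ is a direct summand of $K_0(A)$. For $\Sigma=\{0,1\}$ there is one of dimension $8$.*

The two positive cases follow from known results; the new part is the converse. The counterexamples have $d=0$, so they satisfy Goodbody's definition. The gap in [Go] is in Lemma 3.2: intersecting a semi-free filtration with a direct summand need not give projective subquotients.

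## 2. Conventions and quoted results

Modules are right modules unless stated otherwise, and $A^e=A^{op}\otimes A$. A DG algebra $A$ is *smooth* if it is perfect over $A^e$, and *proper* if $H^*(A)$ is finite-dimensional. Separable algebras are finite-dimensional. We use standard derived Morita theory and the following results.

**(F1)** [Or20, Definition 2.3, Proposition 2.16; Or23, §3.1] For finite-dimensional $A$, the DG ideal $J_-=\{x\in J: dx\in J\}$ is nilpotent, and $A/J_-\to S(A)$ is a quasi-isomorphism. The algebra $S(A)$ is derived Morita equivalent to $\prod D_i$. Hence every $S(A)$-module with finite-dimensional cohomology is quasi-isomorphic to a finite sum of shifts of the $S_i$.

**(F2)** [Ta, Chapter 2] Every additive invariant factors through $U$. The group $\operatorname{Hom}(U(A),U(B))$ is the Grothendieck group of the derived category of those $A$–$B$-bimodules that are perfect over $B$. Composition is $[Y]\circ[X]=[X\otimes^L_BY]$. In particular, $\operatorname{Hom}(U(k),U(A))=K_0(A)$.

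**(F3)** [TV, §2, in particular Corollaries 2.12 and 2.13] Smooth proper DG algebras are closed under opposites, tensor products and derived Morita equivalence. Over such an algebra $R$, a module is perfect if and only if its cohomology is finite-dimensional. Moreover $R$ is homotopically finitely presented: the derived mapping space $\operatorname{Map}(R,-)$ commutes with filtered colimits of DG algebras.

**(F4)** [Th, Theorem 2.1] Let $\mathcal T$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$. Suppose $\mathcal T$ is *dense*, meaning that every object of $\mathcal D$ is a summand of an object of $\mathcal T$. Then $X\in\mathcal T$ if and only if $[X]$ lies in the image of $K_0(\mathcal T)\to K_0(\mathcal D)$.

## 3. Proof of Theorem A

Smoothness is used only to know that $S(A)$ is perfect over $A$. The proof therefore also applies to regular finite-dimensional DG algebras.

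Put $\mathfrak n=J_-$ and $S=A/\mathfrak n$. By (F1) we may work with $S$ instead of $S(A)$. Define
$$p=[{}_AS_S]\colon U(A)\to U(S),\qquad q=[{}_SS_A]\colon U(S)\to U(A),$$
$$\gamma=\sum_{j\ge0}[\mathfrak n^j/\mathfrak n^{j+1}]\colon U(S)\to U(S).$$
The sum is finite. Each $\mathfrak n^j/\mathfrak n^{j+1}$ is an $S$-bimodule that is perfect as a right $S$-module, and hence as a right $A$-module. For an $S$-bimodule $X$, the composite $q[X]p$ is the class of $X$ regarded as an $A$-bimodule. Therefore
$$q\gamma p=\sum_j[{}_A(\mathfrak n^j/\mathfrak n^{j+1})_A]=[A]=\mathrm{id}_{U(A)}.\tag{3.1}$$
So $p$ is a split monomorphism, $q$ is a split epimorphism, and $U(A)$ is the image of the idempotent
$$\varepsilon=pq\gamma\in\operatorname{End}U(S).$$

**Part 1.** On $K_0$, the map $p$ is injective and $q$ is surjective. Hence $K_0(A)$ is isomorphic to the image of $pq$ on $K_0(S)=\mathbb Z^n$. Write
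$$pq[S_j]=[S_j\otimes^L_AS]=\sum_it_{ij}[S_i].$$
By adjunction,
$$\chi_A(S_j,S_i)=\chi_S(S_j\otimes^L_AS,\,S_i)=t_{ij}\dim_kD_i .$$
So the matrix $(t_{ij})$ has rank $r$.

**Part 2.** If $A$ is split, then $U(S)\cong U(k)^n$ and $\operatorname{End}U(S)=M_n(\mathbb Z)$. The idempotent matrix $\varepsilon$ has rank $r$, so it is conjugate in $M_n(\mathbb Z)$ to $\operatorname{diag}(1_r,0)$. Thus $U(A)\cong U(k)^r$. In particular, for split $A$ the map $p$ is an isomorphism exactly when $r=n$.

**Part 3.** Formation of the radical commutes with the separable extension $k^s/k$. So do the constructions of $S$, $p$, $q$, $\gamma$ and $\varepsilon$. If $p$ is invertible, it remains so over $k^s$, and Part 1 gives $\det E(A\otimes k^s)\neq0$.

Conversely, suppose this determinant is nonzero. Then $\varepsilon$ acts on $K_0(S\otimes k^s)$ as an idempotent of full rank, hence as the identity. To conclude that $\varepsilon=1$, it suffices to show that $\operatorname{End}U(S)$ acts faithfully on $K_0(S\otimes k^s)$.

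For this we may replace $S$ by $\Lambda=\prod D_i$. Then $\operatorname{End}U(\Lambda)$ is the Grothendieck group $G_0(\Lambda^e)$ of finite-dimensional bimodules. It injects into $G_0(\Lambda^e\otimes k^s)$, because non-isomorphic simple modules become semisimple modules with no common summand.

The algebra $\Lambda\otimes k^s$ is Morita equivalent to a product of fields $L_x$, each purely inseparable over $k^s$. Each ring $L_x\otimes_{k^s}L_y$ is local. Its unique simple module acts on $K_0(\prod L_x)$ as a positive multiple of the matrix unit in position $(y,x)$. These operators are linearly independent, which proves faithfulness.

Finally, suppose $H^0(A)\to H^0(S)$ is surjective. This condition survives base change, so we may assume $k=k^s$. We argue as in [Go, Theorem 4.4]. For each $i$, some shift $S_i[m]$ is a summand of $S$ in $D(S)$. Its projector lifts to an idempotent of the finite-dimensional algebra $H^0(A)$. This gives a summand $P_i$ of $A$ with $P_i\otimes^L_AS\cong S_i[m]$. So $p$ is surjective on $K_0$, and $r=n$. ∎

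**Lemma 3.1.** *The simples of a smooth finite-dimensional DG algebra $A$ generate $\operatorname{Perf}A$ under shifts and cones.*

*Proof.* (See also [Go, Remark 3.5].) The triangulated subcategory they generate contains $A$, by the $\mathfrak n$-adic filtration, so it is dense. Their classes generate $K_0(A)$ by (3.1). Apply (F4). ∎

## 4. Finite cell presentations over a separable algebra

To prove Theorem B we will present the endomorphism algebra of the proposed simples by finitely many generators. We then recover $A$ from it by a truncated bar construction. This section carries out the first step.

Fix a separable algebra $\Lambda$. Both $\Lambda$ and $\Lambda^e$ are semisimple. A *$\Lambda$-ring* is a DG $k$-algebra $R$ with a morphism $\Lambda\to R$. The $\Lambda$-rings form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. We write $*$ for its coproduct and $T$ for tensor algebras.

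Let $X$ be a finite-dimensional graded $\Lambda$-bimodule, and let $a$ be a bimodule map of degree $1$ from $X$ to the cocycles of $R$. *Attaching a cell* means forming $R\langle X\rangle=R*T_\Lambda X$ with $d|_X=a$. The map $R\to R\langle X\rangle$ is a cofibration, since $X$ is a projective bimodule.

A *cell* $\Lambda$-ring is obtained from $\Lambda$ by a well-ordered sequence of cell attachments. It has the form
$$(T_\Lambda W,d),\qquad W=\bigoplus_jW_j,\qquad dW_j\subseteq T_\Lambda(W_{<j}).$$
It is a *finite cell* $\Lambda$-ring if the sequence is finite. Every $\Lambda$-ring has a cell model. Call a $\Lambda$-ring *homotopy finite* if it is weakly equivalent, as a $\Lambda$-ring, to a finite cell one.

**Lemma 4.1.** *If a cell $\Lambda$-ring $R$ is homotopy finite, then so is $R\langle X\rangle$.*

*Proof.* Choose a quasi-isomorphism $\varphi\colon F\to R$ with $F$ finite cell. Since $X$ is projective, the attaching map can be written as $\varphi a'+dh$, where $a'$ maps $X$ to the cocycles of $F$ and $h\colon X\to R$ has degree $0$. After the change of generators $x\mapsto x-h(x)$, we may assume $h=0$. Then $F\langle X\rangle\to R\langle X\rangle$ is the pushout, along a cofibration, of a weak equivalence between cofibrant objects. Hence it is a weak equivalence. ∎

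The next proposition is a form of Efimov's finiteness criterion [Ef] in which the base $\Lambda$ is prescribed and need not be split. The idea of the criterion is his. We give a full proof of the form we need, using Mather's mapping torus trick [Ma].

**Proposition 4.2.** *Let $R$ be a $\Lambda$-ring that is smooth and proper over $k$. Suppose that $[R]\in K_0(R^e)$ is an integral combination of classes $[R\otimes_\Lambda X\otimes_\Lambda R]$, with $X$ a finite-dimensional $\Lambda$-bimodule. Then $R$ is homotopy finite.*

*Proof.* We may assume that $R$ is a cell $\Lambda$-ring.

*Step 1: $R$ is a homotopy retract of a finite cell $\Lambda$-ring.* For a $\Lambda$-ring $G$, the space of $\Lambda$-ring maps $R\to G$ is the homotopy fibre of $\operatorname{Map}(R,G)\to\operatorname{Map}(\Lambda,G)$. Both $R$ and $\Lambda$ are smooth and proper, so by (F3) this space commutes with filtered colimits in $G$. Now $R$ is the filtered union of its finite cell subrings. Hence there are a finite cell $\Lambda$-ring $F$ and maps
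$$u\colon R\to F,\qquad v\colon F\to R,\qquad vu\simeq\mathrm{id}_R.$$

*Step 2: mapping tori.* Let $f$ be an endomorphism of a cell $\Lambda$-ring $G=(T_\Lambda W,d)$. Let $G_f$ be the homotopy coequaliser of $\mathrm{id}$ and $f$. We compute it with the Baues–Lemaire cylinder [BL]:
$$\operatorname{Cyl}G=T_\Lambda(W'\oplus W''\oplus sW),\qquad d(sw)=w'-w''-s(dw).$$
Here $W'$ and $W''$ generate two copies of $G$, and $sW=W[1]$. The map $s$ is extended to $G$ by $s(\Lambda)=0$ and
$$s(xy)=s(x)y''+(-1)^{|x|}x's(y).$$

The inclusion $G*G\to\operatorname{Cyl}G$ attaches the cells $sW_j$. Replacing the generators $w''$ by $d(sw)$ is a triangular change of generators. It identifies $\operatorname{Cyl}G$ with $G*T_\Lambda C$ for a contractible complex of bimodules $C$. So the map $\operatorname{Cyl}G\to G$ given by $w',w''\mapsto w$ and $sw\mapsto0$ is a quasi-isomorphism, and $\operatorname{Cyl}G$ is a cylinder object.

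Thus $G_f$ is the quotient of $\operatorname{Cyl}G$ obtained by putting $w'=w$ and $w''=f(w)$. Its underlying algebra is $T_\Lambda(W\oplus sW)$. This has two consequences.

- If $G$ is finite cell, then so is $G_f$.
- If $f=\mathrm{id}$, then $d(sw)=-s(dw)$ is linear in $sW$. So $G_{\mathrm{id}}=T_G(N_G)$ for the DG bimodule $N_G=G\otimes_\Lambda sW\otimes_\Lambda G$.

The bimodule $N_G$ is h-projective, being built from the cells $sW_j$. The map $sw\mapsto w\otimes1-1\otimes w$ gives the standard identification
$$N_G\cong\ker(G\otimes_\Lambda G\to G)[1].\tag{4.1}$$

*Step 3: Mather's trick.* For a $\Lambda$-ring $G$, consider the space of quadruples consisting of maps $a\colon F\to G$ and $b\colon R\to G$ and homotopies $au\simeq b$ and $bv\simeq a$. Eliminating $b$ identifies it with the space of $\Lambda$-ring maps $F_{uv}\to G$. Eliminating $a$ identifies it with the space of $\Lambda$-ring maps $R_{vu}\to G$. These equivalences are natural in $G$, so
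$$F_{uv}\simeq R_{vu}\simeq R_{\mathrm{id}}=T_R(N_R).$$
Hence $T_R(N_R)$ is homotopy finite.

*Step 4: removing $N_R$.* Let $\mathcal T\subseteq\operatorname{Perf}R^e$ be generated under shifts and cones by the bimodules $R\otimes_\Lambda X\otimes_\Lambda R$. It is dense, since $X=\Lambda\otimes_k\Lambda$ gives $R\otimes_kR$. By (4.1),
$$[N_R]=[R]-[R\otimes_\Lambda R].$$
The hypothesis and (F4) now give $N_R\in\mathcal T$.

The generators of $\mathcal T$ are h-projective. So $N_R$ is homotopy equivalent to a DG bimodule $L$ built from their shifts by finitely many mapping cones. A homotopy equivalence of bimodules induces homotopy equivalences on all tensor powers over $R$. Hence the cell $\Lambda$-ring $T_R(L)$ is quasi-isomorphic to $T_R(N_R)$, and is homotopy finite.

The $\Lambda$-ring $T_R(\operatorname{Cone}(\mathrm{id}_L))$ is obtained from $T_R(L)$ by attaching finitely many cells. It is homotopy finite by Lemma 4.1. It is also quasi-isomorphic to $R$, because $\operatorname{Cone}(\mathrm{id}_L)$ is contractible. ∎

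## 5. A truncated bar construction

Let $F$ be a $\Lambda$-ring containing $\Lambda$, and put $\bar F=F/\Lambda$. For left DG $F$-modules $X$ and $Y$, let
$$\mathcal H(X,Y)=\prod_{m\ge0}\operatorname{Hom}_\Lambda\big(\bar F[1]^{\otimes_\Lambda m}\otimes_\Lambda X,\;Y\big).$$
We give it the normalised bar differential and the composition
$$(fg)(a_1,\dots,a_m,x)=\sum_{i=0}^m\pm f\big(a_1,\dots,a_i,\,g(a_{i+1},\dots,a_m,x)\big).$$
This is the usual DG category of strictly unital $A_\infty$-morphisms. Since $\Lambda$ is semisimple, the normalised bar resolution is h-projective, so $\mathcal H(X,Y)$ computes $\operatorname{RHom}_F(X,Y)$.

Taking the component $m=0$ is a DG functor to complexes of $\Lambda$-modules. In particular, $\mathcal H(X,X)$ acts on $X$, commuting with $\Lambda$.

**Proposition 5.1.** *Let $F$ be a finite cell $\Lambda$-ring and $M$ a left DG $F$-module such that $V=H^*(M)$ is finite-dimensional. Then $\mathcal H(M,M)$ has a finite-dimensional model $B$ with a surjection of DG algebras $B\to\operatorname{End}_\Lambda(V)$ whose kernel is nilpotent. Under the zigzag, the $\Lambda\otimes\mathcal H(M,M)$-module $M$ corresponds to the $\Lambda\otimes B$-module $V$.*

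*Proof.* *Step 1: replacing $M$ by a finite-dimensional module.* Choose a quasi-isomorphism $M\to V$ of complexes of $\Lambda$-modules. Its shifted cone $C$ is acyclic and fits into an exact sequence
$$0\to V'\to C\to M\to0,\qquad V'=V[-1].\tag{5.1}$$
The $\Lambda$-ring of $k$-linear endomorphisms of $C$ preserving $V'$ surjects onto $\operatorname{End}_k(M)$. The kernel $\operatorname{Hom}_k(C,V')$ is acyclic. Since $F$ is cofibrant, its action on $M$ lifts along this surjection. This makes (5.1) an exact sequence of DG $F$-modules.

Let $\mathcal P$ be the kernel of $\mathcal H(C,C)\to\mathcal H(V',M)$. It is the DG subalgebra of cochains preserving $V'$. The algebra maps
$$\mathcal H(M,M)\leftarrow\mathcal P\to\mathcal H(V',V')$$
are surjective, with kernels $\mathcal H(C,V')$ and $\mathcal H(M,C)$ respectively. These kernels are acyclic, so both maps are quasi-isomorphisms.

Moreover, (5.1) is an exact sequence of $\Lambda\otimes\mathcal P$-modules. So $M\cong V'[1]=V$ in their derived category. It remains to treat $\mathcal H=\mathcal H(V',V')$.

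*Step 2: truncation.* Write $F=(T_\Lambda W,d)$ with $W=W_1\oplus\dots\oplus W_\ell$. Give $\Lambda$ weight $0$. Successively give each $W_j$ a positive integer weight larger than the weights of all words occurring in $dW_j$. Then $d$ strictly lowers weight, and each weight space of $F$ is finite-dimensional. As a graded bimodule, $\bar F$ is the part of $F$ of positive weight.

Let $\mathcal H_w\subseteq\mathcal H$ consist of the cochains that vanish on $(a_1,\dots,a_m,x)$ whenever the total weight of $a_1,\dots,a_m$ is less than $w$. The composition formula gives $\mathcal H_w\mathcal H_{w'}\subseteq\mathcal H_{w+w'}$.

The differential of $V'$ is zero. So the differential of a cochain $f$, evaluated on $(a_1,\dots,a_m,x)$, has three kinds of terms:

- terms in which two adjacent $a_i$ are multiplied, which evaluate $f$ at the same weight;
- terms in which $d$ is applied to some $a_i$, which evaluate $f$ at smaller weight;
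- the two terms in which $a_1$ or $a_m$ acts on $V'$, which also evaluate $f$ at smaller weight.

Thus each $\mathcal H_w$ is a DG ideal. Each quotient $\mathcal H/\mathcal H_w$ is finite-dimensional, and
$$\mathcal H=\varprojlim_w\mathcal H/\mathcal H_w,\qquad \mathcal H/\mathcal H_1=\operatorname{End}_\Lambda(V')\cong\operatorname{End}_\Lambda(V).$$

Only terms of the first kind survive in the associated graded complex. Therefore
$$\mathcal H_w/\mathcal H_{w+1}=\operatorname{Hom}_\Lambda(\beta_w\otimes_\Lambda V',V'),$$
where $\beta_w$ is the weight $w$ part of the reduced bar complex $\beta$ of the augmented algebra $(T_\Lambda W,0)$. The resolution
$$0\to T_\Lambda W\otimes_\Lambda W\to T_\Lambda W\to\Lambda\to0$$
shows that $H^*(\beta)=\Lambda\oplus W[1]$.

Let $w_0\ge0$ bound the weights occurring in $W$. For $w>w_0$ the complex $\beta_w$ is acyclic, and hence so is $\mathcal H_w/\mathcal H_{w+1}$. It follows that $\mathcal H_{w_0+1}$ is the limit of a tower of surjections of acyclic complexes, so it is acyclic.

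Take $B=\mathcal H/\mathcal H_{w_0+1}$. It is a finite-dimensional model of $\mathcal H$. The ideal $\mathcal H_1/\mathcal H_{w_0+1}$ is nilpotent, with quotient $\operatorname{End}_\Lambda(V)$. ∎

## 6. Proofs of Theorem B and Corollary C

**Proposition 6.1.** *Let $A$ be smooth and proper. Let $\Lambda=D_1\times\dots\times D_n$ be a product of separable division algebras, with central idempotents $e_i$. Let $M$ be a $\Lambda$–$A$-bimodule, perfect over $A$, such that:*

- *$M$ generates $\operatorname{Perf}A$ as a thick subcategory;*
- *no $e_iM$ is acyclic;*
- *$[M]\colon U(\Lambda)\to U(A)$ is a split epimorphism.*

*Then $A$ has a finite-dimensional model $A'$ whose radical is a DG ideal, whose semisimple part is derived Morita equivalent to $\Lambda$, and whose simples are $e_1M,\dots,e_nM$.*

*Proof.* Replace $M$ by a semi-free bimodule resolution, which is h-projective over $A$. Put $R=\operatorname{End}_A(M)$. This is a $\Lambda$-ring, and the $R$–$A$-bimodule $M$ is a derived Morita equivalence. Consequently:

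- $R$ is smooth and proper;
- $A^{op}\to\operatorname{REnd}_R(M)$ is a quasi-isomorphism;
- $\iota=[{}_\Lambda R_R]\colon U(\Lambda)\to U(R)$ has a right inverse $\sigma$.

We check the hypothesis of Proposition 4.2. By (F3), for smooth proper algebras $B$ and $C$, a $B$–$C$-bimodule is perfect over $C$ if and only if its cohomology is finite-dimensional, and if and only if it is perfect as a bimodule. The operation $X\mapsto X^\vee=\operatorname{RHom}_C(X,C)$ preserves this condition, fixes diagonal bimodules and reverses tensor products. It therefore defines a contravariant additive functor on the motives of smooth proper algebras.

This functor sends $\iota$ to $\rho=[{}_RR_\Lambda]$. From $\iota\sigma=\mathrm{id}$ we get $\sigma^\vee\rho=\mathrm{id}$. Hence, in $K_0(R^e)$,
$$[R]=\mathrm{id}_{U(R)}=\iota\,(\sigma\sigma^\vee)\,\rho .$$
The endomorphism $\sigma\sigma^\vee$ of $U(\Lambda)$ is an integral combination of classes of finite-dimensional bimodules $X$, and $\iota[X]\rho=[R\otimes_\Lambda X\otimes_\Lambda R]$.

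So Proposition 4.2 gives a quasi-isomorphism $F\to R$ from a finite cell $\Lambda$-ring. Regard $M$ as a left $F$-module. The action of $A$ on $M$ gives a quasi-isomorphism $A^{op}\to\mathcal H(M,M)$. Apply Proposition 5.1 and pass to opposite algebras. We obtain a finite-dimensional model $A'$ of $A$ and a surjection
$$A'\to\operatorname{End}_\Lambda(V)^{op}=\prod_i\operatorname{End}_{D_i}(e_iV)^{op},\qquad V=H^*(M),$$
whose kernel is a nilpotent DG ideal.

The underlying algebra of the target is semisimple. So the kernel is the radical of $A'$, and the target is $S(A')$. Since every $e_iV$ is nonzero, $V$ is a derived Morita equivalence between $\Lambda$ and $S(A')$. The simples of $A'$ are therefore the $e_iV$. By Proposition 5.1 they correspond to the $e_iM$. ∎

**Proof of Theorem B.** (1) Necessity is Theorem A(1).

For sufficiency, we may assume by Morita invariance that $\Lambda$ is a product of division algebras. Every element of the Grothendieck group of a triangulated category is the class of an object. So a split epimorphism $U(\Lambda)\to U(A)$ is the class of a bimodule $M_0$. Put
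$$M=M_0\oplus(\Lambda\otimes_kA)\oplus(\Lambda\otimes_kA)[1].$$
Then $[M]=[M_0]$, and $M$ satisfies the hypotheses of Proposition 6.1.

(2) Necessity is Lemma 3.1.

For sufficiency, take $\Lambda=k^n$ and $M=\bigoplus M_i$. The morphism $[M]\colon U(k)^n\to U(A)\cong U(k)^r$ is an integer matrix. It is surjective as a map $\mathbb Z^n\to\mathbb Z^r$, because the $[M_i]$ generate $K_0(A)$. So it has a right inverse, and Proposition 6.1 applies. ∎

**Proof of Corollary C.** Every finite-dimensional model $A'$ has $n(A')\ge r$ by Theorem A(1), and $n(A')\ge1$ by Lemma 3.1.

Conversely, let $n\ge\max(r,1)$. Choose $n$ perfect modules whose classes generate $K_0(A)$, and add $A\oplus A[1]$ to each. The resulting objects are nonzero. By (F4) they generate $\operatorname{Perf}A$ under shifts and cones. By Theorems A(2) and B(2), they are the simples of a split model $A'$.

If $n=r$, then $U(A')\to U(S(A'))$ is an isomorphism, as shown in Part 2 of §3. If $r=0$, then $U(A)=0$ by Theorem A(2), and we may take $n=1$. ∎

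## 7. Singular DG quivers: proof of Theorem D

### 7.1. The positive cases

Let $A$ be a DG quiver with vertex idempotents $e_v$. Then $S(A)$ is the quotient of $k^{Q_0}$ by those $e_v$ that lie in $J_+$.

If $e_v\in J_+$, then $e_vA\otimes^L_AS(A)=0$. Tensoring $e_vA$ with the $J_-$-adic filtration of $A$ shows that $e_vA$ is acyclic. The classes of the remaining $e_vA$ map to a basis of $K_0(S(A))$. So $K_0(A)\to K_0(S(A))$ is always surjective, and it is bijective if the classes $[e_vA]$ generate $K_0(A)$.

Suppose all arrows have positive degree. Then $A^{<0}=0$, the algebra $A^0$ is semisimple, and $dA^0=0$. Under these conditions, the modules induced from the simple $A^0$-modules generate $\operatorname{Perf}A$ under shifts and cones [Sc, Theorem 1]. These modules are the $e_vA$.

Suppose all arrows have degree at most $0$. Then $A$ is a silting object of the Krull–Schmidt category $\operatorname{Perf}A$. The indecomposable summands of a silting object in such a category form a basis of $K_0$ [AI, Theorem 2.27]. Here they are the non-acyclic $e_vA$, because $H^0(e_vAe_v)$ is a quotient of a local algebra.

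### 7.2. Arrows of degrees $0$ and $b$

The following examples were suggested by the description of the cuspidal cubic by a graded algebra, due to Lekili and Perutz [LP].

Fix $b\ge1$ and put
$$Z=\mathbb P^1\times\mathbb P^{b-1},\qquad Y_b=\operatorname{Spec}_Z(\mathcal O_Z\oplus\omega_Z),$$
where the canonical bundle $\omega_Z$ is a square-zero ideal. Let $\pi\colon Y_b\to Z$ be the projection. Let
$$\mathcal G=\bigoplus_{0\le i\le1,\ 0\le j\le b-1}\mathcal O(i,j)$$
be Beilinson's tilting bundle on $Z$, and put $B=\operatorname{End}(\mathcal G)$. Define
$$A_b=B\oplus B^*[-b],$$
the split square-zero extension by the $k$-linear dual, with zero differential.

The quotient of $A_b$ by its radical is $k^{2b}$, and $A_b$ is concentrated in degrees $0$ and $b$. So it is a DG quiver with $d=0$ and arrows of degrees $0$ and $b$. For $b=1$, the algebra $B$ is the Kronecker algebra and $\dim A_1=8$.

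**Lemma 7.1.** $\operatorname{Perf}A_b\simeq\operatorname{Perf}Y_b$.

*Proof.* Since $\pi$ is affine, $\pi^*\mathcal G$ is a compact generator of $D_{qc}(Y_b)$. Hence $\operatorname{Perf}Y_b\simeq\operatorname{Perf}\operatorname{REnd}(\pi^*\mathcal G)$.

Compute this endomorphism algebra by the Čech complex of $\mathcal End(\mathcal G)\otimes(\mathcal O_Z\oplus\omega_Z)$ on a finite affine cover of $Z$. The result is a split square-zero extension $\mathcal B\oplus\mathcal M$ of DG algebras. The cohomology of $\mathcal B$ is $B=Z^0(\mathcal B)$. By Serre duality, the cohomology of $\mathcal M$ is $B^*$, in degree $b$. So we have quasi-isomorphisms of DG algebras
$$\mathcal B\oplus\mathcal M\ \leftarrow\ B\oplus\tau_{\le b}\mathcal M\ \to\ B\oplus B^*[-b].\qquad∎$$

**Lemma 7.2.** *The group $(k,+)$ is a direct summand of $K_0(\operatorname{Perf}Y_b)$.*

*Proof.* First let $b=1$. Over $\mathbb A^1\subset\mathbb P^1$, the scheme $Y_1$ is $\operatorname{Spec}k[t,\eta]/(\eta^2)$, where $\eta=dt$. For $\lambda\in k$, let $\Delta_\lambda$ be the Cartier divisor $t+\lambda\eta=0$, supported at $t=0$. Put
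$$c(\lambda)=[\mathcal O_{\Delta_\lambda}]-[\mathcal O_{\Delta_0}].$$

For effective Cartier divisors $\Delta,\Delta'$ supported at this point, we have $[\mathcal O_{\Delta+\Delta'}]=[\mathcal O_\Delta]+[\mathcal O_{\Delta'}]$. The identity
$$(t+\lambda\eta)(t+\mu\eta)=t\,\big(t+(\lambda+\mu)\eta\big)$$
therefore shows that $c\colon k\to K_0(\operatorname{Perf}Y_1)$ is a homomorphism.

Since $\mathcal O_{Y_1}^\times=\mathcal O_{\mathbb P^1}^\times\times(1+\omega_{\mathbb P^1})$, we have
$$\operatorname{Pic}Y_1=\operatorname{Pic}\mathbb P^1\oplus H^1(\mathbb P^1,\omega_{\mathbb P^1}),\qquad H^1(\mathbb P^1,\omega_{\mathbb P^1})=k\cdot[dt/t].$$
The determinant of $c(\lambda)$ is $\mathcal O(\Delta_\lambda-\Delta_0)$. On the standard cover it has transition function $1+\lambda\,dt/t$. So the determinant, followed by the projection to $H^1(\mathbb P^1,\omega_{\mathbb P^1})\cong k$, is a left inverse of $c$.

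Now let $b$ be arbitrary, and put $Z'=\mathbb P^{b-1}$. Choose a rational point $z\in Z'$ and a map $\omega_{Z'}\to\mathcal O_{Z'}$ that is invertible near $z$. It induces a morphism
$$g\colon Y_1\times Z'\to Y_b$$
over $Z'$, which is an isomorphism over a neighbourhood of $z$. In particular, it identifies $Y_1$ with the fibre of $Y_b\to Z'$ at $z$.

The inclusion $i\colon Y_1\to Y_b$ of this fibre is a regular closed immersion, because $Y_b\to Z'$ is flat. The projection $\mathrm{pr}\colon Y_1\times Z'\to Y_1$ is smooth and proper. So $i_*$, $Lg^*$ and $R\mathrm{pr}_*$ all preserve perfect complexes.

As $g$ is an isomorphism over a neighbourhood of $z$, the functor $Lg^*i_*$ is the pushforward from $Y_1\times\{z\}$. Hence $R\mathrm{pr}_*Lg^*i_*\cong\mathrm{id}$. So $K_0(\operatorname{Perf}Y_1)$ is a direct summand of $K_0(\operatorname{Perf}Y_b)$. ∎

### 7.3. Arbitrary mixed degrees

We compose paths from left to right.

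**Lemma 7.3.** *Let $A=kQ/I$ be a DG quiver with $d=0$. Form $Q'$ by replacing an arrow $\alpha\colon x\to y$ with arrows $\alpha'\colon x\to v$ and $\alpha''\colon v\to y$, where $v$ is a new vertex and $|\alpha'|+|\alpha''|=|\alpha|$. Let $I'$ be generated by the image of $I$ under $\alpha\mapsto\alpha'\alpha''$. Then $A'=kQ'/I'$ is a DG quiver with $d=0$, and $K_0(A)$ is a direct summand of $K_0(A')$.*

*Proof.* The ideal $I'$ is homogeneous and lies in the square of the arrow ideal. It contains all sufficiently long paths, since such a path contains a long path coming from $Q$. So $I'$ is admissible.

Put $e=1-e_v$. Paths in $Q'$ between old vertices correspond bijectively to paths in $Q$. A path from $v$ to an old vertex is $\alpha''$ followed by such a path. Hence $eI'e=I$ and $e_vI'e=\alpha''e_yI$. It follows that $eA'e=A$, and that the right $A$-module $A'e$ is the direct sum of $A$ and a shift of $e_yA$.

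Thus the functors $-\otimes^L_AeA'$ and $(-)e$ both preserve perfect modules. Their composite is the identity of $\operatorname{Perf}A$. ∎

Suppose now that $\Sigma$ contains integers $a\le0<b$. By Lemmas 7.1 and 7.2, the group $(k,+)$ is a direct summand of $K_0(A_b)$.

If $a=0$, take $A=A_b$. If $a<0$, subdivide each arrow of degree $0$ in $A_b$ into a path with $b$ arrows of degree $a$ and $-a$ arrows of degree $b$. The resulting algebra $A$ has all arrow degrees in $\Sigma$. By Lemma 7.3, $(k,+)$ is still a direct summand of $K_0(A)$.

The group $(k,+)$ is nonzero and is either torsion or divisible. So $K_0(A)$ is not free, and it is not isomorphic to $K_0(S(A))$. This completes the proof of Theorem D. ∎

## References

[AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012), 633–668.

[BL] H. J. Baues, J.-M. Lemaire, *Minimal models in homotopy theory*, Math. Ann. 225 (1977), 219–242.

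[Ef] A. I. Efimov, *Smooth compactifications in derived non-commutative geometry*, European Congress of Mathematics, EMS Press, 2023, 535–551.

[Go] I. Goodbody, *Additive invariants of finite-dimensional DG-algebras*, arXiv:2610.26302.

[LP] Y. Lekili, T. Perutz, *Arithmetic mirror symmetry for the 2-torus*, arXiv:1211.4632.

[Ma] M. Mather, *Counting homotopy types of manifolds*, Topology 4 (1965), 93–94.

[Or20] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020), 107096.

[Or23] D. Orlov, *Smooth DG algebras and twisted tensor product*, Russian Math. Surveys 78 (2023), 853–880.

[RS] T. Raedschelders, G. Stevenson, *Proper connective differential graded algebras and their geometric realizations*, Eur. J. Math. 8 (2022), 574–598.

[Sc] O. M. Schnürer, *Perfect derived categories of positively graded DG algebras*, Appl. Categ. Structures 19 (2011), 757–782.

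[Ta] G. Tabuada, *Noncommutative Motives*, University Lecture Series 63, Amer. Math. Soc., 2015.

[Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.

[TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007), 387–444.
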